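\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\rk}{\operatorname{r}}
\newcommand{\rrk}{\operatorname{\tilde{r}}}
\newcommand{\di}{\operatorname{di}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fg}{\leqslant_{fg}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Degree of inertia in direct and free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finitely generated non-abelian subgroup $H$ of $G=\Z^m\times F_n$, with projection $H\pi$ to $F_n$, has degree of inertia $\di_G(H)=[\Z^m:H\cap\Z^m]\di_{F_n}(H\pi)$, and that its restricted degree of inertia has the same value whenever it is defined. This settles two conjectures of Roy and Ventura. We extend the formula to abelian times surface groups. When there are several non-abelian factors, we show that the degree of inertia of a finitely presented non-abelian subgroup is its index. Finally, we prove that in a free product of free-abelian groups the degree of inertia can be transcendental, and that no algorithm decides whether it equals a given rational number.
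\end{abstract}

\maketitle

\section{Introduction}

The rank of a group $G$ is denoted by $\rk(G)$, and its reduced rank by $\rrk(G)=\max\{0,\rk(G)-1\}$. Morphisms act on the right, $H^g=g^{-1}Hg$, and $H\fg G$ means that $H$ is a finitely generated subgroup. We let $\cS$ be the class consisting of the non-abelian free groups of finite rank and the fundamental groups of closed surfaces with Euler characteristic at most $-2$.

Dicks and Ventura~\cite{DV} called $H\fg G$ \emph{inert} if $\rk(H\cap K)\le\rk(K)$ for all $K\le G$. Roy and Ventura~\cite{RV} measured the failure of this property as follows.

\begin{dfn}
The \emph{degree of inertia} of $H\fg G$ is $\di_G(H)=\sup_K\rrk(H\cap K)/\rrk(K)$, where $K$ and $H\cap K$ are required to be finitely generated, and $0/0=1$.

Let $G=\Z^m\times F_n$, let $\pi\colon G\to F_n$ be the projection, and assume that $H\pi$ is neither cyclic nor contained in $[F_n,F_n]$. The \emph{restricted degree of inertia} $\di'_G(H)$ is the same supremum with two more conditions on $K$: $[H\pi:H\pi\cap K\pi]=\infty$ and $H\pi\cap K\pi\nleqslant[F_n,F_n]$.
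\end{dfn}

For non-cyclic $H\fg F_n$, the theorem of Friedman~\cite{F} and Mineyev~\cite{M} says that $\di_{F_n}(H)\le\rrk(H)$; Antol\'in and Jaikin-Zapirain~\cite{AJ} proved its analogue for surface groups. Jaikin-Zapirain~\cite{J} showed that $\di_{F_n}(H)=1$ exactly when $H$ lies in no subgroup of smaller rank. Ivanov~\cite{I} proved that the variant of $\di_{F_n}$ in which one sums over double cosets is rational and computable. For direct products, the following is known.

\begin{thm}[{Roy--Ventura, \cite[Theorems 1.10 and 1.15]{RV}}]
Let $H\fg G=\Z^m\times F_n$ and $l=[\Z^m:H\cap\Z^m]$. If $H\pi$ is cyclic then $\di_G(H)=1$. Otherwise $\di_G(H)\le l\di_{F_n}(H\pi)$, with equality if $l=\infty$; and if moreover $H\pi\nleqslant[F_n,F_n]$ then $\di'_G(H)=l\di'_{F_n}(H\pi)$.
\end{thm}

They conjectured that the inequality is always an equality, and that $\di'=\di$; see~\cite[Conjectures 1.11 and 1.14]{RV}. Our main result, proved in Section~\ref{s:direct}, is the first conjecture for a larger family of groups, together with a criterion for attainment.

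\begin{thm}\label{main}
Let $G=A\times\Gamma$, where $A$ is finitely generated abelian and $\Gamma\in\cS$, and let $\pi\colon G\to\Gamma$ be the projection. If $H\fg G$ and $H\pi$ is not cyclic, then
$$
\di_G(H)=[A:H\cap A]\cdot\di_\Gamma(H\pi).
$$
When $[A:H\cap A]<\infty$, the supremum in $\di_G(H)$ is attained if and only if the one in $\di_\Gamma(H\pi)$ is.
\end{thm}

Inertia in products with more factors was studied by Zhang, Ventura and Wu~\cite{ZVW}. There the formula becomes explicit.

\begin{thm}\label{several}
Let $G=A\times\Gamma_1\times\cdots\times\Gamma_k$, where $A$ is finitely generated abelian, $\Gamma_i\in\cS$ and $k\ge2$. Then $\di_G(H)=[G:H]$ for every finitely presented non-abelian subgroup $H$.
\end{thm}

We do not know whether finite generation is enough here. The second conjecture is proved in Section~\ref{s:restricted}.

\begin{thm}\label{restricted}
For $G=\Z^m\times F_n$, $m\ge0$, we have $\di'_G(H)=\di_G(H)$ whenever $\di'_G(H)$ is defined.
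\end{thm}

Roy and Ventura also asked whether a degree of inertia in a finitely generated group can be transcendental, or irrational, or an unattained supremum~\cite[Question 1.5]{RV}. In Section~\ref{s:free} we show that all three happen in right-angled Artin groups.

\begin{thm}\label{wild}
Consider finitely generated free products $G$ of free-abelian groups.
\begin{itemize}
\item[(i)] There are such a $G$ and $H\fg G$ for which $\di_G(H)$ is transcendental.
\item[(ii)] No algorithm decides, given such a $G$, generators of $H\fg G$ and a rational number $x$, whether $\di_G(H)=x$.
\end{itemize}
\end{thm}

Their other question about general groups~\cite[Question 1.7]{RV} has a short answer, with which we end this section: $\di_G(H)=1$ does not imply that $H$ is inert.

\begin{ex}
Let $H=\langle a,t\mid tat^{-1}=a^2\rangle=\Z[\frac12]\rtimes\Z$ and $G=H\times\langle z\rangle$. A subgroup of $H$ either lies in the locally cyclic group $\Z[\frac12]$, or meets it in a principal ideal. So every finitely generated subgroup of $H$ has rank at most $2$, and $\di_G(H)=1$. However, $H\cap\langle a,tz\rangle=\Z[\frac12]$ is not finitely generated.
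\end{ex}

\section{The free and surface cases}\label{s:surface}

We use the following standard facts about $\Gamma\in\cS$. It is a limit group (see~\cite{B2}) with the Howson property. Its subgroups of infinite index are free, and its finitely generated non-cyclic subgroups belong to $\cS$. For $1\ne M\fg\Gamma$, the Euler characteristic satisfies $|\chi(M)|=\rrk(M)$ if $M$ is free, and $|\chi(M)|=\rrk(M)-1$ otherwise. Also, in any group, Schreier's inequality $\rrk(K')\le[K:K']\rrk(K)$ gives $\di_G(H)\le[G:H]$.

The hypothesis on commutators in~\cite{RV} comes from the use of cyclic covers. The next proposition uses covers with group $\PSL_2(p)$ instead. It also produces enough homology to avoid adding generators, which is where~\cite{RV} needs infinite index.

\begin{prop}\label{cover}
Let $M\in\cS$, let $C\le M$ be non-cyclic, and let $s\ge1$. There are normal subgroups $M'$ of $M$ of arbitrarily large finite index, and morphisms $\varphi\colon M'\to\Z^s$, such that $CM'=M$ and $(C\cap M')\varphi=\Z^s$.
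\end{prop}

\begin{proof}
Some epimorphism from $M$ to a free group keeps $C$ non-cyclic, and the conclusion pulls back along it. So assume that $M$ is free. Let $w\ne1$ be a commutator of two elements of $C$; by~\cite{S}, it is not a proper power in $M$. Conjugating the basis of $M$, assume that $w$ is cyclically reduced, of length $m$. Let $u_0,\ldots,u_{m-1}$ be its proper prefixes.

Embed $M$ in $\PSL_2(\Z)$ and reduce modulo a prime $p$. Let $M'$ be the kernel of the resulting map $M\to Q=\PSL_2(p)$. For large $p$, this map is injective on any prescribed finite set. By Dickson's theorem~\cite[II.8.27]{H}, a proper subgroup of $Q$ is metabelian or has order at most $60$. Hence $C$ maps onto $Q$ for large $p$, and $CM'=M$.

Let $o\le p$ be the order of $w$ in $Q$. We check that, for large $p$, the word $w^o$ labels a simple cycle in the Cayley graph of $Q$. Suppose that $w^iu_j=w^{i'}u_{j'}$ in $Q$. Then $u_ju_{j'}^{-1}$ commutes with $w$ in $Q$, and hence in $M$, since only finitely many commutators are involved. So $u_j\in\langle w\rangle u_{j'}$ in $M$. This forces $j=j'$, and then $i\equiv i'\pmod o$.

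The cycle has at most $mp$ vertices, its translates cover the vertex set, and $|Q|=p(p^2-1)/2>smp$ for large $p$. We can therefore choose $s$ translates such that the $i$-th has an edge $e_i$ lying in none of the earlier ones. The Cayley graph has fundamental group $M'$; let $\varphi$ count the signed crossings of $e_1,\ldots,e_s$. As $C$ maps onto $Q$, each translate is represented by an element $cw^oc^{-1}\in C\cap M'$. The images of these $s$ elements form a triangular matrix with diagonal entries $\pm1$.
\end{proof}

\begin{lemma}\label{cut}
Let $M\in\cS$, let $C\fg M$ be free and non-cyclic, and let $\epsilon>0$. There is a free subgroup $M_1\fg M$ such that $C\cap M_1$ is non-cyclic, has infinite index in $C$, and satisfies
$$
\frac{\rrk(C\cap M_1)}{\rk(M_1)}>\frac{\rrk(C)}{|\chi(M)|}-\epsilon.
$$
\end{lemma}

\begin{proof}
Apply Proposition~\ref{cover} with $s=1$ and index $d$. Put $C'=C\cap M'$, $a=\rrk(M')\le d|\chi(M)|+1$ and $b=\rrk(C')=d\rrk(C)$. For large $d$ we have $b/a>\rrk(C)/|\chi(M)|-\epsilon$.

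By Nielsen moves, choose generators $x,y_1,\ldots,y_a$ of $M'$ and a free basis $u,v_1,\ldots,v_b$ of $C'$, with $x\varphi=u\varphi=1$ and $y_i\varphi=v_i\varphi=0$. Let $M_1=\langle x^jy_ix^{-j}\mid 1\le i\le a,\ |j|\le k\rangle$. It lies in $\ker\varphi$, so it is free and $[C:C\cap M_1]=\infty$. There is a constant $c$ such that $u^jv_iu^{-j}$ is a word in $x,y_1,\ldots,y_a$ whose prefixes have $x$-exponent sum at most $|j|+c$ in absolute value. Thus $u^jv_iu^{-j}\in M_1$ for $|j|\le k-c$. These elements are part of a free basis of $C'\cap\ker\varphi$, so they generate a free factor of $C\cap M_1$. Hence $\rk(C\cap M_1)\ge(2k-2c+1)b$, while $\rk(M_1)\le(2k+1)a$. Take $k$ large.
\end{proof}

\begin{lemma}\label{onto}
If $N$ is a normal subgroup of finite index in $\Gamma\in\cS$, then $EN=\Gamma$ for some free subgroup $E$ of infinite rank.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{cover} with $M=\Gamma$, $C=N$ and $s=1$, and let $E=\ker\varphi$. Then $M'=E(N\cap M')$, so $EN=\Gamma$. As a non-trivial normal subgroup of infinite index in $M'\in\cS$, the group $E$ is free of infinite rank.
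\end{proof}

\begin{cor}\label{freeenough}
Let $J\fg\Gamma\in\cS$ be non-cyclic, and let $\lambda=\di_\Gamma(J)$.
\begin{itemize}
\item[(i)] If $J$ is free, then $\rrk(J\cap M)\le\lambda|\chi(M)|$ for all $1\neq M\fg\Gamma$. Otherwise $\lambda=[\Gamma:J]$, and this value is attained.
\item[(ii)] Restricting the supremum in $\di_\Gamma(J)$ to free subgroups $M$ with $J\cap M$ non-cyclic changes neither its value nor whether it is attained.
\end{itemize}
\end{cor}

\begin{proof}
Suppose that $J$ is free. Lemma~\ref{cut}, with $C=J\cap M$, gives (i). It also shows that a non-free $M$ with $J\cap M$ non-cyclic has a strictly smaller ratio than some free one. If $J\cap M$ is cyclic, the ratio is at most $1$, which is the ratio for $M=J$. This gives (ii).

If $J$ is not free, it has finite index. Lemma~\ref{onto} gives a non-cyclic free $M\fg\Gamma$ with $MJ=\Gamma$, and its ratio is $[\Gamma:J]$.
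\end{proof}

\section{Degree of inertia in direct products}\label{s:direct}

The upper bound below, and the idea of twisting $K$ by a morphism to $A$ so that a certain difference map becomes onto, follow~\cite{RV}. Proposition~\ref{cover} makes the twist possible without any loss.

\begin{proof}[Proof of Theorem~\ref{main}]
Write $A$ additively. Put $J=H\pi$, $L=H\cap A$, $l=[A:L]$ and $\lambda=\di_\Gamma(J)$. There is a morphism $\theta\colon J\to A/L$ such that $H=\{(a,u)\in A\times J\mid a+L=u\theta\}$.

\emph{Lower bound.} Let $M\fg\Gamma$ be free, with $C=J\cap M$ non-cyclic, and let $a_1,\ldots,a_s$ generate $A$. Take $M'$ and $\varphi$ from Proposition~\ref{cover}. Put $C'=C\cap M'$ and $d=[M:M']=[C:C']$. Choose $c_1,\ldots,c_s\in C'$ that $\varphi$ maps to a basis of $\Z^s$. Composing $\varphi$ with a suitable map $\Z^s\to A$, we obtain $\psi\colon M'\to A$ with $c_i\theta-c_i\psi=a_i+L$. Thus $\theta-\psi\colon C'\to A/L$ is onto.

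If $l<\infty$, let $K=\{(u\psi,u)\mid u\in M'\}\simeq M'$. Then $\pi$ maps $H\cap K$ isomorphically onto $\ker(\theta-\psi)$, which has index $l$ in $C'$. Therefore
\begin{equation}\label{exact}
\frac{\rrk(H\cap K)}{\rrk(K)}=\frac{ld\rrk(C)}{d\rrk(M)}=l\,\frac{\rrk(J\cap M)}{\rrk(M)}.
\end{equation}
By Corollary~\ref{freeenough}(ii), $\di_G(H)\ge l\lambda$, and the value $l\lambda$ is attained if $\lambda$ is.

If $l=\infty$, there are subgroups $L\le L'\le A$ of arbitrarily large finite index in $A$. The group $K=\{(a+u\psi,u)\mid a\in L',\ u\in M'\}$ has rank at most $s+\rk(M')$. Its intersection with $H$ is finitely generated and projects onto a subgroup of index $[A:L']$ in $C'$. Hence $\di_G(H)=\infty$.

\emph{Upper bound.} Assume $l<\infty$. If $J$ is not free, then $\di_G(H)\le[G:H]=l\lambda$, and both suprema are attained. So let $J$ be free. Take $K\fg G$, and put $M=K\pi$ and $L_K=K\cap A$. If $M=1$ then $K$ is abelian and its ratio is at most $1$. Otherwise, the exact sequence $0\to L_K\to K^{ab}\to M^{ab}\to0$ gives $\rk(K)\ge b_1(M)+\rk(L_K)$, and so $\rrk(K)\ge|\chi(M)|+\rk(L_K)$. Since $H$ has index $l$ in $A\times J$, the group $(H\cap K)\pi$ has index at most $l$ in $J\cap M$. By Corollary~\ref{freeenough}(i),
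$$
\rrk(H\cap K)\le l\rrk(J\cap M)+\rk(L_K)\le l\lambda|\chi(M)|+\rk(L_K)\le l\lambda\rrk(K).
$$
This proves the formula.

Finally, suppose that $K$ attains the ratio $l\lambda$. If $\lambda>1$, equality in the last display forces $L_K=0$, so $K\simeq M$ and $\rrk(J\cap M)=\lambda\rrk(M)>0$. If $\lambda=1$, then $\lambda$ is attained at $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{several}]
Suppose first that $H$ has finite index, and let $N$ be its normal core. Let $g_1,\ldots,g_r$ generate $A\times\Gamma_2\times\cdots\times\Gamma_k$. By Lemma~\ref{onto}, $\Gamma_1$ has a free subgroup $E_0*F(y_1,\ldots,y_r)$ of finite rank with $E_0(N\cap\Gamma_1)=\Gamma_1$. Multiplying each $y_i$ by an element of $E_0$, we may assume $y_i\in N$. Then $K=\langle E_0,y_1g_1,\ldots,y_rg_r\rangle$ is free and non-cyclic, and $KN=G$. So its ratio is $[G:H]$.

It remains to prove that $\di_G(H)<\infty$ forces $[G:H]<\infty$. Recall that a non-abelian subgroup of $\Gamma_i$ contains $F_2$ and has no non-trivial abelian normal subgroup. In particular, every non-abelian subgroup of $G$ has non-abelian commutator subgroup. So there is a minimal set $I\subseteq\{1,\ldots,k\}$ for which $N=H\cap\prod_{i\in I}\Gamma_i$ is non-abelian; say $1\in I$. Minimality, applied to $[N,N]$, shows that $N$ has non-abelian projection to $\Gamma_i$ for each $i\in I$. The kernel of such a projection is normal in $N$ and abelian, again by minimality, and so it is trivial. Choose a free subgroup $E=\langle a,b\rangle\le N$ of rank $2$.

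Suppose that $|I|\ge2$. Let $E_i=\langle a_i,b_i\rangle\simeq E$ be the projections of $E$, and let $P=\prod_{i\in I}E_i$. As $N$ embeds in each factor, $H\cap P=E$. For a prime $p>|I|$, let $K_p$ be the kernel of the map $P\to\Z/p\Z$ given by $a_i\mapsto1$, $b_i\mapsto0$. It is generated by $a_1^p$ and the elements $b_i$ and $a_ia_1^{-1}$, whereas $\rrk(H\cap K_p)=p$. This contradicts $\di_G(H)<\infty$.

Hence $E\le\Gamma_1$. Suppose that an element $t$ of infinite order, in $A$ or in some $\Gamma_j$ with $j\ge2$, satisfies $\langle t\rangle\cap H=1$. Then $H\cap(\langle t\rangle\times E)=E$, and Theorem~\ref{main} gives $\di_G(H)\ge\di_{\langle t\rangle\times E}(E)=\infty$. So $H$ contains a positive power of every element of these factors. In particular $H\cap\Gamma_2$ is non-abelian, and by symmetry $H$ also contains a positive power of every element of $\Gamma_1$. It follows that $H\cap A$ has finite index in $A$, and that the finitely generated projections $H_i\le\Gamma_i$ of $H$ have finite index.

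Now $\overline H=H/(H\cap A)$ is a finitely presented subdirect product of the non-abelian limit groups $H_i$, and it meets each of them non-trivially. By a theorem of Bridson, Howie, Miller and Short, these conditions imply that each $H_i/(\overline H\cap H_i)$ is virtually nilpotent; see~\cite[Theorem 4.2 and the proof of Proposition 3.1(5)]{BHMS}. These quotients are also finitely generated torsion groups, so they are finite. Thus $[G:H]<\infty$.
\end{proof}

\section{Restricted degree of inertia}\label{s:restricted}

Lemma~\ref{cut} takes care of the condition on the index. For the other condition we use a variant of the expansion in~\cite[Proposition 5.5]{RV}.

\begin{lemma}\label{add}
Let $J,M\fg F_n$, with $J\nleqslant[F_n,F_n]$ and with $C=J\cap M$ non-trivial and of infinite index in $J$. Then $M$ is a free factor of a subgroup $M^+\le F_n$ of rank $\rk(M)+1$ such that $[J:J\cap M^+]=\infty$ and $J\cap M^+\nleqslant[F_n,F_n]$.
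\end{lemma}

\begin{proof}
Fix $h_0\in J\setminus[F_n,F_n]$ and $1\ne c\in C$. By M.~Hall's theorem, $J$ contains a free product $C*\langle g_0\rangle$ with $g_0\ne1$. The elements $g_0$ and $g_0c$ have no positive power in $M$ and do not commute. So one of them, say $g$, does not commute with $h_0$.

The reduced words for $g^k$ converge to an infinite word $g^\infty$. It cannot be read from the basepoint of the Stallings graph of $M$, because the cosets $Mg^k$ are distinct. The axes of $g$ and $h_0$ have bounded overlap. Hence, for large $k$, the element $h=g^kh_0g^{-k}$ has reduced form $vh_1v^{-1}$, where $h_1$ is cyclically reduced and $v$ starts with an unreadable prefix of $g^\infty$. Attaching the unread part of $v$, followed by a cycle labelled $h_1$, creates no folding. So $\langle M,h\rangle=M*\langle h\rangle$.

Let $M^+=M*\langle h^2\rangle$. Then $h^2\in(J\cap M^+)\setminus[F_n,F_n]$, and $ch\in J$ has no positive power in $M^+$.
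\end{proof}

\begin{proof}[Proof of Theorem~\ref{restricted}]
Let $J=H\pi$, $\lambda=\di_{F_n}(J)$, $l=[\Z^m:H\cap\Z^m]$ and $\epsilon>0$. Lemma~\ref{cut} gives $M_1\fg F_n$ such that $J\cap M_1$ is non-cyclic and of infinite index in $J$, and $\rrk(J\cap M_1)/\rk(M_1)>\lambda-\epsilon$. Let $M=M_1^+$ be as in Lemma~\ref{add}. As $J\cap M_1$ is a free factor of $J\cap M$, we have $\rrk(J\cap M)/\rrk(M)>\lambda-\epsilon$.

Use this $M$ in the lower bound for Theorem~\ref{main}. Each subgroup $K$ constructed there has $K\pi$ of finite index in $M$. Hence $[J:J\cap K\pi]=\infty$ and, since $F_n^{ab}$ is torsion-free, $J\cap K\pi\nleqslant[F_n,F_n]$. So these subgroups are allowed in $\di'_G(H)$. If $l=\infty$, we get $\di'_G(H)=\infty$. Otherwise~\eqref{exact} gives $\di'_G(H)>l(\lambda-\epsilon)$, and therefore $\di'_G(H)\ge l\lambda=\di_G(H)$. The opposite inequality holds by definition.
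\end{proof}

\section{Degree of inertia in free products of free-abelian groups}\label{s:free}

In this section $A=\Z^d$ with $d\ge2$. A \emph{local energy} is a map $f\colon\Sigma^U\to\{0,\ldots,N\}$, where $\Sigma$ is a finite alphabet, $U\subset A$ is a finite set containing $0$, and $N\ge3$. For $\omega\in\Sigma^A$ and $s\in A$, put $f_s(\omega)=f((\omega_{s+u})_{u\in U})$. For finite $S\subset A$, let $\cE(S)=\min_\omega\sum_{s\in S}f_s(\omega)$. This function is superadditive, so $\cE(Q)/|Q|$ has a limit $\cE_f$ as the cube $Q$ grows.

\begin{prop}\label{reduction}
From a local energy $f$ one can compute a finitely generated free product $G$ of free-abelian groups, a subgroup $H\fg G$, and positive integers $k_1,k_2$, such that $\di_G(H)=k_1+1/(k_2+\cE_f)$.
\end{prop}

\begin{prop}\label{plates}
There is a local energy $f$ on $\Z^3$ with $\cE_f=(\mathrm{e}-1)/64$, where $\mathrm{e}$ is Euler's number.
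\end{prop}

\begin{proof}[Proof of Theorem~\ref{wild}]
Part (i) follows from the two propositions. For (ii), let $\Sigma$ be a set of Wang tiles. Let $f$ be $1$ when a tile does not match its right or upper neighbour, and $0$ otherwise. If $\Sigma$ tiles the plane then $\cE_f=0$. If it does not, then some square cannot be tiled, and $\cE_f>0$. So $\di_G(H)=k_1+1/k_2$ if and only if $\Sigma$ tiles the plane. This is undecidable by Berger's theorem~\cite{Be}.
\end{proof}

To prove Proposition~\ref{reduction}, we first turn $\cE_f$ into a covering density. Given a finite set $I$ of \emph{colours}, a \emph{clause} is a finite non-empty subset $W\subset A\times I$. Let $\Omega$ be a set on which $A$ acts, with the action written additively. A set $Z\subset\Omega\times I$ \emph{meets $W$ at $s\in\Omega$} if $(s+a,i)\in Z$ for some $(a,i)\in W$. Given a list of clauses, $Z$ \emph{covers} $S\subset\Omega$ if it meets every clause at every point of $S$.

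\begin{lemma}\label{clauses}
From $f$ one can compute a set $I$, integers $c\ge0$ and $n\ge1$, and a list of $q=2n+1$ clauses in which each colour occurs exactly $n$ times, such that $\rho=c+\cE_f$ has the following properties.
\begin{itemize}
\item[(i)] If $Z$ covers a finite subset $S$ of any $A$-set, then $|Z|\ge\rho|S|$.
\item[(ii)] Each cube $Q\subset A$ is covered by a set $Z$ at bounded distance from $Q$, with $|Z|=(\rho+o(1))|Q|$.
\end{itemize}
\end{lemma}

\begin{proof}
For finite $S\subset A$, put $S^+=S+U-U$. We first show that
\begin{equation}\label{boundary}
\cE(S)+N|S^+\setminus S|\ge\cE_f|S|.
\end{equation}
Averaging minimizers on large cubes and passing to a limit gives a shift-invariant probability measure on $\Sigma^A$ with mean energy $\cE_f$. Overwrite a random configuration with a minimizer for $S$, on $S+U$ and on its translates by a sparse lattice. The expected energy per period changes by at most $\cE(S)+N|S^+\setminus S|-\cE_f|S|$. This change is non-negative by the definition of $\cE_f$, which proves~\eqref{boundary}.

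Take as colours the pairs $(P,j)$ with $P\in\Sigma^U$ and $1\le j\le N-f(P)$, and let $c$ be their number. Add $N$ auxiliary colours. Include the clause $\{(0,(P,j)),(a,(P',j'))\}$ whenever $P$ placed at $0$ and $P'$ placed at $a$ disagree somewhere. Include also the clause $\{(a,i)\}$ for each auxiliary colour $i$ and each $a\in U-U$.

Let $Z$ cover $S\subset A$. The pairs $(s,(P,j))\notin Z$ with $s\in S$ describe compatible patterns, so these all occur in a single configuration $\omega$. Hence, by~\eqref{boundary},
$$
|Z|\ge c|S|-\sum_{s\in S}(N-f_s(\omega))+N|S^+|\ge\rho|S|.
$$
For a general $A$-set it is enough to consider one orbit $A/A'$, and finite $Z$. Lift $S$ and $Z$ bijectively to $\widetilde S\subset A$ and $\widetilde Z\subset A\times I$. For some finite $R\subset A'$, the set $\widetilde Z+R$ covers $\widetilde S$. Then $\widetilde Z+R+\Phi$ covers $\widetilde S+\Phi$ for every finite $\Phi\subset A'$, so $|Z|\,|R+\Phi|\ge\rho|S|\,|\Phi|$. Taking F{\o}lner sets $\Phi$ gives (i). For (ii), remove from $Q^+\times I$ the pairs $(s,(P,j))$ such that $s\in Q$ and $P$ is the pattern at $s$ of a fixed minimizer for $Q$.

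Adding a clause that contains an existing one does not change which sets are covers. Repeat three one-element clauses of distinct colours until the list has even length $2n$ and each colour occurs fewer than $n$ times. Then append one clause that contains a one-element clause and brings every count up to $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reduction}]
With the notation of Lemma~\ref{clauses}, put
$$
\Lambda=3q+3,\qquad \delta=\frac1{2+\rho},\qquad \lambda=\Lambda+n+\delta.
$$
We construct $H\fg G$ with $\di_G(H)=\lambda$.

Let $G_0$ be the free product of $A$, a group $B\simeq\Z^2$, and groups $D_i\simeq\Z^2$ for $i\in I$. In $A$ and in each $D_i$, fix infinite cyclic subgroups $A^{(j)}$ and $D_i^{(j)}$, $1\le j\le\Lambda$, with pairwise trivial intersections. List the following subgroups as $J_1,\ldots,J_m$:
\begin{itemize}
\item the \emph{background layers} $A^{(j)}*B$ and $A^{(j)}*D_i^{(j)}$, for $1\le j\le\Lambda$ and $i\in I$;
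\item for each clause $W$ in the list, the \emph{clause layer}, which is the free product of $B$ and the groups $aD_i^{(1)}a^{-1}$ with $(a,i)\in W$.
\end{itemize}
Define
$$
G=G_0*F(z,t_1,\ldots,t_m),\qquad H=\langle z\rangle*t_1J_1t_1^{-1}*\cdots*t_mJ_mt_m^{-1}.
$$
The group $G$ has the Howson property~\cite{B1}.

\emph{The graphs.} All our graphs of groups have trivial edge groups. We write $r_v$ for the rank of the group at a vertex $v$, and call $v$ \emph{trivial} if $r_v=0$. By Grushko's theorem, the fundamental group of a finite connected graph $\Delta$ has rank one more than
\begin{equation}\label{grushko}
|E\Delta|+\sum_{v\in V\Delta}(r_v-1).
\end{equation}
For a finite graph $\Delta$, let $\rrk(\Delta)$ be the sum of the reduced ranks of the groups of its components. Let $\nu(\Delta)$ be the same sum over the components with non-abelian group.

Let $M\le G_0$ and $\Omega=M\backslash G_0$. The vertices of the graph $X(M)$ are the $A$-orbits, $B$-orbits and $D_i$-orbits in $\Omega$, each with its point stabilizer as vertex group. For $s\in\Omega$, an edge $(s,B)$ joins the $A$-orbit of $s$ to its $B$-orbit, and a \emph{coloured} edge $(s,i)$ joins the $A$-orbit of $s$ to its $D_i$-orbit. This is the quotient by $M$ of a Bass--Serre tree of $G_0$, so its fundamental group is $M$.

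Each layer gives a similar graph. For a background layer, the vertices are the orbits of its two factors, and each $s\in\Omega$ gives an edge joining its two orbits. For the layer of a clause $W$, the vertices are the points of $\Omega$, which are trivial, the $B$-orbits, and one copy of the set of $D_i^{(1)}$-orbits for each $(a,i)\in W$. A point $s$ is joined to its $B$-orbit and, for each $(a,i)\in W$, to the orbit of $s+a$ in the corresponding copy. The components of the graph of $J_\ell$ correspond to the $J_\ell$-orbits in $\Omega$, and their groups are the stabilizers $J_\ell\cap M^g$.

Let $Y(M)$ be the disjoint union of these $m$ graphs. It maps naturally to $X(M)$. Every edge has $\Lambda$ preimages in background layers. In clause layers, an edge $(s,B)$ has $q$ preimages and a coloured edge has $n$. For a subgraph $\Delta\subseteq X(M)$, let $\widetilde\Delta\subseteq Y(M)$ consist of the edges over $\Delta$ and their endpoints.

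\begin{claim}\label{key}
Every finite subgraph $\Delta\subseteq X(M)$ satisfies $\nu(\widetilde\Delta)\le\lambda\rrk(\Delta)$.
\end{claim}

We finish the proof assuming the claim. For non-abelian $M\fg G_0$, apply it to the image $\Delta$ of the minimal $M$-invariant subtree. That subtree contains the minimal subtree of every non-abelian subgroup of $M$. Hence
\begin{equation}\label{summed}
\sum\rrk(J_\ell\cap M^g)\le\lambda\rrk(M),
\end{equation}
where the sum is over all $\ell$ and all double cosets $MgJ_\ell$ with $J_\ell\cap M^g$ non-abelian. For abelian $M$ the sum is empty.

\emph{Upper bound.} Let $K\fg G$. Abelian subgroups of $H$ have rank at most $2$, so we may assume that $H\cap K$ is non-abelian. Regard $G$ as one vertex $G_0$ with loops $z,t_1,\ldots,t_m$. Then $H$ is represented by a folded graph with exactly one edge of each label: a trivial vertex, a loop $z$ at it, and edges $t_\ell$ from it to vertices with groups $J_\ell$.

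In the pull-back of this graph with the graph of $K$, take a finite connected subgraph $\Theta$ carrying $H\cap K$. Its map to the graph of $K$ is injective on edges. The image carries a free factor of $K$, and has finitely generated vertex groups $M_v$ conjugate into $G_0$. Let $\eta$ be the number of edges of $\Theta$ minus its number of trivial vertices. Let $\alpha$ and $\beta$ count its non-trivial abelian vertices and its non-abelian vertices, respectively. Every trivial vertex of the image has a trivial preimage. So~\eqref{grushko} and~\eqref{summed} give
$$
\rrk(K)\ge\eta+\sum_v\rrk(M_v),\qquad \rrk(H\cap K)\le\eta+\alpha+\lambda\sum_v\rrk(M_v).
$$
As $\Theta$ is connected, $\eta\ge\alpha+\beta-1$. If $\eta\ge1$, then $\eta+\alpha\le3\eta\le\lambda\eta$. If $\eta\le0$, the fact that $H\cap K$ is non-abelian forces $\beta=1$ and $\alpha=\eta=0$. In both cases $\rrk(H\cap K)\le\lambda\rrk(K)$.

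\emph{Lower bound.} Take a large cube $Q$, and $Z$ as in Lemma~\ref{clauses}(ii). Build a graph $\Delta$ starting from one trivial $A$-vertex. For each $s\in Q$, attach an edge $(s,B)$ ending at its own vertex with group $B$. For each colour $i$, let all edges $(s,i)\in Z$ end at a single trivial $D_i$-vertex, at distinct positions in a square of side $\lceil|Z|^{1/2}\rceil$ in $D_i$. This graph is folded, so $\Delta\subseteq X(M)$ for its fundamental group $M$. We have $\rk(M)=(\rho+2+o(1))|Q|$.

The graph $\widetilde\Delta$ has $(\Lambda+n)|Z|+(\Lambda+q)|Q|$ edges, $(\Lambda+q)|Q|$ vertices with group $B$, and $(q+o(1))|Q|$ vertices that are points of $\Omega$. Its other vertices are cosets of fixed infinite cyclic groups that meet a bounded neighbourhood of $Q$ or one of the squares, so there are $o(|Q|)$ of them. Every component contains one of these, because $Z$ covers $Q$. Hence there are $o(|Q|)$ components. By~\eqref{grushko} and $q=2n+1$, their ranks add up to
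$$
(\Lambda+n)|Z|+(2\Lambda+q)|Q|+o(|Q|)=\bigl(\lambda(\rho+2)+o(1)\bigr)|Q|.
$$
List the components of $Y(M)$ that meet $\widetilde\Delta$ as the $J_{\ell_j}$-orbits of points $s_j\in\Omega$, $1\le j\le k$, where $k=o(|Q|)$. Add new trivial vertices $o_1,\ldots,o_k$, an edge $z$ from $o_j$ to $o_{j+1}$ for each $j<k$, and an edge $t_{\ell_j}$ from each $o_j$ to $s_j$. The pairs $(s_j,\ell_j)$ are distinct, so the result is folded. Based at $o_1$, it represents a subgroup $K\le G$ of rank $\rk(M)+k-1$. In the pull-back with the graph of $H$, all $k$ orbits are joined to the basepoint. Hence the free product of their groups is a free factor of $H\cap K$, and $\rrk(H\cap K)/\rrk(K)\ge\lambda-o(1)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{key}]
Let $\Delta$ be a counterexample that is minimal under inclusion. It has no abelian component and no trivial vertex of degree one, since removing these does not change $\nu(\widetilde\Delta)$. So $\rrk(\Delta)$ is given by~\eqref{grushko}, and deleting any edge lowers it by one.

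Obtain $\Theta$ from $\widetilde\Delta$ by discarding the abelian components and repeatedly pruning trivial vertices of degree one. Then $\nu(\widetilde\Delta)$ is the expression~\eqref{grushko} for $\Theta$. All vertex groups of $\Theta$ have rank at most $2$, so deleting an edge from a subgraph of $\Theta$ lowers $\nu$ by at most $3$. By minimality, every edge of $\Delta$ has more than $\lambda/3>q+1$ preimages in $\Theta$.

Call a trivial $A$-vertex or $D_i$-vertex of $\Delta$ \emph{thin}. Our cyclic subgroups intersect trivially, so two distinct edges at a thin vertex $v$ have preimages with a common endpoint over $v$ in at most one background layer. If $v$ had degree two, each of its edges would therefore have at most $q+1$ preimages in $\Theta$. So thin vertices have degree at least three.

\emph{The background layers.} Call a background edge of $\widetilde\Delta$ \emph{missing} if it is not in $\Theta$. Give each background vertex $w$ of $\widetilde\Delta$ the weight $r_w-1$ if $w\in\Theta$, and $0$ otherwise; then subtract $1/2$ for each missing edge at $w$. Let $\sigma(v)$ be the total weight over $v\in V\Delta$. The background layers contribute $\Lambda|E\Delta|+\sum_v\sigma(v)$ to $\nu(\widetilde\Delta)$.

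Over a $B$-vertex $v$ there are $\Lambda$ background vertices, each with the same rank and degree as $v$. Each has weight at most $r_v-1$, because the degree is at least two when $r_v=0$. So $\sigma(v)\le\Lambda(r_v-1)$.

Every other vertex satisfies $\sigma(v)\le\lambda(r_v-1)$. Indeed, the vertices over $v$ have cyclic groups, so $\sigma(v)\le0$, which is enough if $r_v\ge1$. If $v$ is thin, the background preimages of three edges at $v$ have at least $3\Lambda-3$ distinct endpoints over $v$. Each of these has weight at most $-1/2$, and $\frac32(\Lambda-1)\ge\lambda$.

\emph{The clause layers.} Let $Z\subset\Omega\times I$ be the set of coloured edges of $\Delta$. For a $B$-vertex $v$, let $p_v$ be its degree, and let $m_v\le q$ count the vertices of $\Theta$ over $v$ in clause layers. In such a layer, an edge over $(s,B)$ is cancelled in~\eqref{grushko} by the trivial vertex $s$, and the $D_i^{(1)}$-orbits have $r_w\le1$. So these layers contribute at most $n|Z|+\sum m_v(r_v-1)$, summed over the $B$-vertices.

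Adding the two contributions, we get
$$
\nu(\widetilde\Delta)-\lambda\rrk(\Delta)\le-\delta|Z|+\sum_{B\text{-vertices }v}\bigl(m_v(r_v-1)-(n+\delta)(p_v+r_v-1)\bigr).
$$
Since $q\le3n$, a summand is non-positive unless $r_v=2$ and $p_v=1$. Let $S$ be the set of points $s$ such that $(s,B)$ is an edge of $\Delta$ ending at a vertex of this kind. For $s\in S$, let $u(s)$ be the number of clauses that $Z$ does not meet at $s$. In the layer of such a clause, the component of $s$ in $\widetilde\Delta$ is a single edge with group $\Z^2$, and it was discarded. So the summand for $s$ is at most $q-u(s)-2(n+\delta)=\delta\rho-u(s)$.

Adding at most $\sum_su(s)$ elements to $Z$ gives a cover of $S$. By Lemma~\ref{clauses}(i) and $\delta\le1$,
$$
\nu(\widetilde\Delta)-\lambda\rrk(\Delta)\le\delta\Bigl(\rho|S|-|Z|-\sum_{s\in S}u(s)\Bigr)\le0,
$$
which is a contradiction.
\end{proof}

It remains to construct the energy of Proposition~\ref{plates}. Lattice models with a hierarchy that withstands defects appear in work of Mi\c{e}kisz~\cite{Mi}. Aharonov and Irani~\cite{AI}, and Watson and Cubitt~\cite{WC}, used such hierarchies to encode computations in an energy density. We follow the same principle with a simpler hierarchy, whose value is explicit.

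\begin{proof}[Proof of Proposition~\ref{plates}]
Use coordinates $x,y,z$ on $\Z^3$, with $z$ vertical. An \emph{$x$-plate} is a finite rectangle of cells parallel to the $(x,z)$-plane, and a \emph{$y$-plate} is one parallel to the $(y,z)$-plane. The \emph{height} of a plate is its number of rows, and its \emph{corner} is the first cell of its bottom row. Consider arrangements of plates in which plates of the same kind are disjoint, some cells of the plates carry tokens, and:
\begin{itemize}
\item[(P1)] each row of a plate has at most one token;
\item[(P2)] each plate has a distinguished column, its \emph{plug}; the plug together with the cell above it is a column of a plate of the other kind, and contains a token of that plate;
\item[(P3)] each $4\times4\times4$ cube contains the corner of an $x$-plate of height one.
\end{itemize}

For each of the two kinds, a letter of $\Sigma$ records whether the cell lies in a plate. If it does, the letter also records on which sides of the plate the cell lies; whether it is before, in or after the plug; whether it has a token; and whether a token occurs earlier in its row, or lower in its column. At each cell we impose (P3) for the cube starting there, and the following rules, which involve only the cell and its six neighbours:
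\begin{itemize}
\item a plate continues in each direction in which no side is marked;
\item top and bottom marks are constant along rows, while lateral marks and the position relative to the plug are constant along columns;
\item the records of plugs and tokens start, change and end correctly, and no token follows another in its row;
\item along a plug, the marks of the two kinds are related as in (P2).
\end{itemize}
A cell is \emph{bad} if some rule fails there. Let $f$ be $112$ at a bad cell, and the number of corners at the cell otherwise.

\emph{Lower bound.} Fix a configuration and a large cube $Q$ containing $b$ bad cells. Regard the cells outside $Q$ as bad too. A \emph{block} is a maximal run of complete columns of one kind that contain no bad cell, have the same bottom and top, and continue one another. A block is \emph{good} if no bad cell is within distance one of it in the maximum norm. A good block is a whole plate, and its plug with the cell above is a column of a block of the other kind.

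Let $a_j$ and $g_j$ count the blocks and the good blocks of height $j$. Each cell lies in at most two blocks, so $\sum_j(a_j-g_j)\le54b+o(|Q|)$. A block of height $j+1$ has at most $j+1$ tokens, so $g_j\le(j+1)a_{j+1}$. By (P3), $a_1\ge|Q|/64-2b-o(|Q|)$.

Put $v_j=\sum_{i\ge j}j!/i!$. Then $v_1=\mathrm{e}-1$, $v_j\le2$ and $v_j=1+v_{j+1}/(j+1)$. Hence $v_jg_j\le g_j+v_{j+1}a_{j+1}$. Summing over $j$ gives
$$
\sum_jg_j\ge v_1a_1-\sum_jv_j(a_j-g_j)\ge\frac{\mathrm{e}-1}{64}|Q|-112b-o(|Q|).
$$
The energy on $Q$ is at least $112b+\sum_jg_j$, so $\cE_f\ge(\mathrm{e}-1)/64$.

\emph{Upper bound.} Let $p_1=p_2=4$ and $p_{j+1}=jp_{j-1}$ for $j\ge2$, so that $p_jp_{j+1}=16\,j!$. For $k\in\Z$, put $c_{j,k}=1$ if $j\le2$, $c_{j,k}=2$ if $j=3,4$, and $c_{j,k}=p_{j-4}+kp_{j-2}$ if $j\ge5$. For odd $j$, take the strips
$$
4k\le z<4k+j,\qquad y\equiv c_{j,k}\pmod{p_j},
$$
and cut them into $x$-plates of length $p_{j+1}$, starting at the multiples of $p_{j+1}$. For even $j$, do the same with $x$ and $y$ exchanged.

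Strips of the same kind and different heights lie in different planes, because for $j\ge5$ the fixed coordinate is a multiple of $p_{j-4}$ but not of $p_{j-2}$. Distinct strips of the same height $j\le4$ are clearly disjoint. For $j\ge5$, strips of height $j$ with indices $k\ne k'$ share a plane only if $j-1$ divides $k-k'$, and then they are disjoint too.

Among the strips with its own index $k$, a plate of height $j$ crosses exactly one of height $j+1$. Let this crossing be its plug. If $j\ge2$, the plate also crosses exactly $j$ such strips of height $j-1$; put one token in each of these columns, in distinct rows. The resulting configuration has no bad cell.

The corners of plates of height $j$ have density $1/(4p_jp_{j+1})=1/(64\,j!)$. Those of height at least $j$ have a horizontal coordinate divisible by $p_{j+1}$ or $p_{j+2}$, so their upper density tends to zero with $j$. The energy density is therefore $\sum_{j\ge1}1/(64\,j!)=(\mathrm{e}-1)/64$.
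\end{proof}

\end{document}
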